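\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\bQ}{\bar{\mathbb{Q}}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Rf}{\mathbf{R}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Survival among soft and hard obstacles for every drift]{Brownian motion conditioned to survive among one dimensional Poissonian obstacles: soft and hard obstacles and every drift}
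\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We condition a one-dimensional Brownian motion with constant drift to survive up to time $t$ among Poissonian obstacles, under the annealed law. The obstacles may be soft or hard and may have random shapes; we assume only that their mean length is finite. We prove that for every drift the unscaled process converges in total variation on bounded time intervals as $t\to\infty$, and we identify the limit as a mixture of Doob transforms. This contains the theorems of Povel and of Kolb and Savov on hard obstacles, and it settles the corresponding open problem for soft obstacles. For a fixed soft shape and a subcritical drift we give the mixing law in closed form. At the critical drift soft obstacles behave differently from hard ones: the limiting environment has no last obstacle, and the end point is ballistic with Gaussian fluctuations.
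\end{abstract}

\maketitle

\section{Introduction}
A diffusing particle which is required to survive for a long time among random traps deforms both its own path and the medium around it; the standard reference is \cite{Sz98}. We study this effect on the line in the presence of a constant drift $h$.

The environment $\omega$, with law $\Pc$, consists of the points $x_i$ of a Poisson process of intensity $\nu>0$, marked by independent copies $(D_i,W_i)$ of a pair $(D,W)$. Here $D\geq0$, and $W$ is a measure on $[0,D]$ of total mass $|W|\in(0,\infty]$ which is a countable sum of finite random measures. The $i$-th obstacle occupies $[x_i,x_i+D_i]$. It is \emph{soft} if $|W_i|<\infty$ and \emph{hard} otherwise. The potential is the measure $V=\sum_iW_i(\cdot-x_i)$. With $\Es$ the expectation for $(D,W)$, our only standing assumption is
\begin{equation}\label{eq:kappa}
\kappa:=\nu\,\Es[D]<\infty .
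\end{equation}
The choice $D=0$, $W=\infty\cdot\delta_0$ gives the hard point obstacles of \cite{P95,KS17}. A fixed $W$ with a bounded density gives the soft obstacles of \cite{Sz98,Se03}.

Let $X$ be a standard Brownian motion under $\Pb_0$, with local times $L_t=(L_t(x))_{x\in\Rb}$, and write $\ip Vf=\int f\,dV$. By Girsanov's theorem, the joint law of the particle with drift $h$ and of the environment, given survival up to time $t$, is
\begin{equation}\label{eq:Q}
\Qb_t=\frac1{Z_t}\,e^{hX_t-\ip V{L_t}}\;\Pb_0\otimes\Pc ,
\end{equation}
where $Z_t$ normalizes the mass. The survival probability is $e^{-h^2t/2}Z_t$. Reflecting the shapes if necessary, we take $h\geq0$, and we put
\[
\lambda=\lambda(h)=\lim_{t\to\infty}t^{-1}\log Z_t,\qquad h_c=\sup\{h\geq0:\lambda(h)=0\}.
\]
The transition at $h_c$ was established in \cite{EL87,Sz95}. For hard point obstacles $h_c=\nu$, and the limit of the conditioned process is known up to and including this value.

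\begin{theorem}[\cite{P95} for $h<\nu$, \cite{KS17} for $h=\nu$]\label{t:known}
Let $D=0$, $W=\infty\cdot\delta_0$ and $0<h\leq\nu$. Under $\Qb_t$ the process $X$ converges to a Brownian motion conditioned to stay above a level $-a$, where $a>0$ is first drawn from the density $h^2ae^{-ha}$.
\end{theorem}

Kolb and Savov \cite{KS17} also prove that, for $h=\nu$, one has $Z_t\sim1/(h^2t)$, the minimum of the path converges in law, and $X_t/\sqrt t$ converges in law to a positive random variable.

For soft obstacles Povel \cite{P97} proved a large deviation principle on the scale $t^{1/3}$. Sethuraman \cite{Se03} carried over several path limits from the hard case, among them the limit on that scale for a small drift. Ding, Fukushima, Sun and Xu \cite[Section 1.2]{DFSX} record that the counterpart of Theorem \ref{t:known} for soft obstacles remained open. They also point to the reason: a single soft obstacle cannot serve as a wall.

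Our main result, Theorem \ref{t:main}, proves convergence of the unscaled process for every drift and every environment satisfying \eqref{eq:kappa}. Theorem \ref{t:wall} identifies what replaces the wall, and shows that for soft obstacles the wall disappears at $h=h_c$. Theorem \ref{t:end} shows that, among obstacles of bounded length, the diffusive critical end point of \cite{KS17} occurs only when all obstacles are hard. Potentials of unbounded range are not treated here.

\begin{remark}
The proofs of Theorem \ref{t:known} start from the exact asymptotics of $Z_t$. We use only a ratio limit theorem. It allows us to randomize the time horizon, after which the local time field regenerates whenever it reaches a given height at a point free of obstacles.
\end{remark}

\subsection{Comparison with the literature on penalizations and polymers}
Averaging \eqref{eq:Q} over $\omega$ gives a penalization by a functional of the whole local time field. Najnudel used the Ray--Knight theorems for other penalizations of this kind \cite{N07}, including the self-repellent Edwards model \cite{N08}; see also \cite{HHK}. We borrow this point of view. Our functional is self-attractive, and for $h<h_c$ we do not have a normalizable ground state on which to base the analysis. The penalization of a drifted Brownian motion by its maximum is studied in \cite{Pa}.

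For lattice walks in an i.i.d.\ potential, Kosygina and Mountford \cite{KM12} proved that the one-dimensional crossing speed is positive unless all obstacles are hard. Ioffe and Velenik proved a central limit theorem for supercritical drifts \cite{IV08}, and for critical drifts in dimension at least two \cite{IV12}. The proof of Theorem \ref{t:end} follows their scheme of a mass gap and a renewal decomposition; its new content is the fixed-time statement at the critical drift on the line. The ratio limit argument is in the spirit of Kingman and Orey \cite{KO64}, and the insertion of excursions in Section \ref{s:tight} is in the spirit of Kesten's patterns \cite{Ke63}.

Section \ref{s:results} states the results. Section \ref{s:proofs} treats the normalizing constant and the end point. Section \ref{s:main} proves the main theorem, using a tightness lemma which is deferred to Section \ref{s:tight}. Section \ref{s:wall} computes the limiting environment.

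\section{Main Results}\label{s:results}
\subsection{Notation and conventions}
We write $\Pb_x,\Eb_x$ for a Brownian motion without drift started at $x$. Its filtration is $(\Fc_t)$, its running minimum is $m_t$, its hitting times are $T_x$, and $\tau^x_l$ is its inverse local time at $x$. Local times are occupation densities. The integral of $f$ over $E$ with respect to $\mu$ is $\mu[f;E]$, and $\|\mu\|_{\mathcal G}=\sup_{E\in\mathcal G}|\mu(E)|$. A squared Bessel process of dimension $d$ is called $\mathrm{BESQ}^d$. Positive constants $c,C$ may change from line to line.

A point is \emph{vacant} if it lies in none of the intervals $[x_i,x_i+D_i)$. A decreasing limit of vacant points is vacant.

For $0<y\leq\infty$ define a $\sigma$-finite measure $\mathcal R^y$ on continuous functions $\ell:\Rb\to[0,\infty)$ as follows. The value $\ell(0)$ has Lebesgue measure on $(0,\infty)$ as its law. Given $\ell(0)$ the two halves are independent. The process $(\ell(-x))_{x\geq0}$ is a $\mathrm{BESQ}^0$, while $(\ell(x))_{x\geq0}$ is a $\mathrm{BESQ}^2$ up to $y$ and a $\mathrm{BESQ}^0$ afterwards. Put
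\[
\Rf=\mathcal R^\infty\otimes\Pc,\qquad A(x)=\int_{-\infty}^x\ell(z)\,dz .
\]
Let $\Hc_x$ be generated by $\ell|_{(-\infty,x]}$ and the obstacles with $x_i\leq x$.

\subsection{Ratio limit theorem for the normalizing constant}
\begin{lemma}\label{l:ratio}
The limit $\lambda$ exists, $\lambda(0)=0$, and $0\leq\lambda<h^2/2$ for $h>0$. Put $\tilde Z_t=e^{-\lambda t}Z_t$. Let $V_0$ be a deterministic countable sum of finite measures on $\Rb$, and let
\[
\mu_t=\tilde Z_t\,\Qb_t\bigl[e^{-\ip{V_0}{L_t}};(\omega,X_t)\in\cdot\,\bigr].
\]
Then $\sup_{0\leq s\leq S}\|\mu_{t+s}-\mu_t\|=o(\tilde Z_t)$ as $t\to\infty$, for every $S>0$. In particular $Z_{t+s}/Z_t\to e^{\lambda s}$ locally uniformly in $s$.
\end{lemma}

\subsection{Behaviour of the end point}
\begin{theorem}\label{t:end}
Suppose that $D$ is bounded and that $|W|<\infty$ with positive probability. Then $0<h_c<\nu$. For every $h\geq h_c$, including $h=h_c$, there are $c,v,\varsigma>0$ such that $Z_t\sim ce^{\lambda t}$ and, under $\Qb_t$,
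\[
\frac{X_t-vt}{\sqrt t}\ \xrightarrow{\ d\ }\ N(0,\varsigma^2).
\]
\end{theorem}

\begin{remark}\label{r:hard}
Suppose instead that all obstacles are hard, and let $C_t$ be the length of the range of $X$ up to time $t$. Then $\Pc[e^{-\ip V{L_t}}]$ lies between $e^{-\nu C_t-\kappa}$ and $e^{-\nu C_t+\kappa}$, so the model is comparable with that of hard point obstacles. Hence $h_c=\nu$, and by \cite{KS17}, at $h=h_c$, $Z_t$ is of order $1/t$ and $X_t$ is of order $\sqrt t$. Any positive proportion of soft obstacles destroys this behaviour. For earlier work on the value of $h_c$ for soft obstacles see \cite{P97,P98}.
\end{remark}

\subsection{Limiting process}
We first describe the limiting environment. For $R>0$ let
\begin{gather*}
\sigma_R=\inf\{x\geq0:\ \ell(x)=R,\ x\text{ is vacant}\},\\
\Lambda_R=\exp\Bigl(h\sigma_R-\lambda A(\sigma_R)-\int_{(-\infty,\sigma_R]}\ell\,dV\Bigr)1_{\{\sigma_R<\infty\}} .
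\end{gather*}
Put $\Nc_R=\Rf[\Lambda_R]$ and, when this is finite, $\Sb_R=\Nc_R^{-1}\Lambda_R\,\Rf$.

Next we describe the motion in a given environment. Suppose that
\[
e_\omega(x)=\Eb_0\bigl[e^{-\lambda T_x-\ip V{L_{T_x}}}\bigr]
\]
is positive for all $x>0$. The densities $e^{-\lambda T_x-\ip V{L_{T_x}}}/e_\omega(x)$ on $\Fc_{T_x}$ are consistent, and they define a law $\Pb^\omega$. If $V$ is a locally bounded function, $\Pb^\omega$ is the Doob transform $dX=dB+(\psi'/\psi)(X)\,ds$, where $\psi>0$ solves $\frac12\psi''=(\lambda+V)\psi$ and is bounded at $-\infty$.

\begin{theorem}\label{t:main}
Assume \eqref{eq:kappa} and let $h>0$.
\begin{enumerate}
\item[(i)] $\Nc_R$ is finite for all large $R$. There is a probability measure $\Sb$ such that $\|\Sb_R-\Sb\|_{\Hc_x}\to0$ as $R\to\infty$, for every $x$. We write $\Pc^h$ for its $\omega$-marginal.
\item[(ii)] For every $x$, the law under $\Qb_t$ of the obstacles with $x_i\leq x$ converges in total variation to their law under $\Pc^h$. The finite dimensional distributions of $L_t$ converge to those of $\ell$ under $\Sb$, and $m_t$ converges in law to $\inf\{x:\ell(x)>0\}$.
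\item[(iii)] For every $u>0$, the law of $X$ under $\Qb_t$ converges in total variation on $\Fc_u$ to
\[
\Qb_\infty=\int\Pb^\omega\,\Pc^h(d\omega).
\]
\end{enumerate}
For $h=0$ the convergence in {\rm(iii)} holds with $\Qb_\infty=\Pb_0$.
\end{theorem}

Below the critical drift $\Pc^h$ can be computed. Let $\Pc_b$ be the law of the environment made of the Poissonian obstacles with $x_i<b$ and one further, independently marked, obstacle at $b$. In such an environment the function $z\mapsto\Eb_z[e^{-\ip V{L_{T_x}}}]$, $z\leq x$, depends on large $x$ only through a constant factor. To the right of the obstacles it is affine with positive slope. Let $\psi_\omega$ be its multiple with slope one, and define the \emph{effective wall} $a_\omega$ by
\[
\psi_\omega(z)=z-a_\omega\qquad\text{for all large }z .
\]

\begin{theorem}\label{t:wall}
Suppose that $D$ is bounded.
\begin{enumerate}
\item[(i)] Assume either that $0<h<h_c$ and $\Es[|W|^{-1/2}]<\infty$, or that $h=h_c$ and all obstacles are hard. Then, with a normalizing constant $C\in(0,\infty)$,
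\begin{equation}\label{eq:wall}
\Pc^h(d\omega)=C\,\psi_\omega(0)\,e^{-(\nu-h)a_\omega}\int_\Rb e^{\nu b}\,\Pc_b(d\omega)\,db .
\end{equation}
In particular there is a last obstacle. Beyond the obstacles the limiting process moves as a three dimensional Bessel process with origin $a_\omega$.
\item[(ii)] If $|W|<\infty$ with positive probability and $h\geq h_c$, then $\Pc^h$-almost surely the points $x_i$ have positive lower density in $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The moment condition holds for every deterministic shape. For hard point obstacles $a_\omega=b$ and $\psi_\omega(0)=\max(-b,0)$. Thus $a=-b$ has density $h^2ae^{-ha}$, and we recover Theorem \ref{t:known}.
\end{remark}

\section{Proofs of Lemma \ref{l:ratio} and Theorem \ref{t:end}}\label{s:proofs}
\subsection{Poissonian and Ray--Knight computations}\label{ss:prelim}
For $f\geq0$ we have $\Pc[e^{-\ip Vf}]=e^{-\Phi(f)}$, where
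\[
\Phi(f)=\nu\int_\Rb\Es\bigl[1-e^{-\ip W{f(x+\cdot)}}\bigr]dx .
\]
The functional $\Phi$ is increasing, subadditive and translation invariant. The mean number of obstacles which meet an interval $I$ is $\nu|I|+\kappa$. Hence
\begin{equation}\label{eq:energy}
|\Phi(f)-\Phi(g)|\leq\nu|I|+\kappa\qquad\text{if }f=g\text{ outside }I .
\end{equation}
Under the probability proportional to $e^{-\ip Vf}\Pc$, the environment is an independent \emph{thinning} of $\Pc$: the $i$-th obstacle is kept with probability $e^{-\ip{W_i}{f(x_i+\cdot)}}$.

For a path $\gamma$ of finite duration we write $\zeta$ for its duration, $y$ for its end point and $\ell$ for its local time field, so that $\zeta=\int\ell$. Let
\[
\Mb=\int_0^\infty\Pb_0(X|_{[0,s]}\in\cdot)\,ds .
\]
The next lemma is classical; compare \cite{BY88}.

\begin{lemma}\label{l:RK}
On $\{y>0\}$ the law of $(y,\ell)$ under $\Mb$ is $dy\,\mathcal R^y(d\ell)$. Moreover $\mathcal R^y=\int_0^\infty\Pb_0(L_{\tau^y_l}\in\cdot)\,dl$ for $0<y<\infty$.
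\end{lemma}
\begin{proof}
The occupation formula gives $\Mb=\int dy\int dl\,\Pb_0(X|_{[0,\tau_l^y]}\in\cdot)$. Apply the two Ray--Knight theorems and the additivity of squared Bessel processes \cite[Chapter XI]{RY}. The field $L_{\tau^y_l}$ equals $l$ at $y$ and is a $\mathrm{BESQ}^0$ to the right of $y$. Read from $y$ to the left, it is an independent $\mathrm{BESQ}^2$ down to $0$ and a $\mathrm{BESQ}^0$ afterwards. Finally, $\mathrm{BESQ}^2$ is reversible with respect to Lebesgue measure.
\end{proof}

The lemma and the strong Markov property give the following \emph{regeneration property}. Let $\rho\geq0$ be an $(\Hc_x)$-stopping time with $\ell(\rho)=R$ on $\{\rho<\infty\}$. By the future we mean $y-\rho$, the function $\ell(\rho+\cdot)$ on $[0,\infty)$, and the obstacles with $x_i>\rho$, shifted by $-\rho$. Under $\Mb\otimes\Pc$ restricted to $\{\rho<y\}$, the past $\Hc_\rho$ and the future have a product law. The first factor is $\Rf$ on $\{\rho<\infty\}$, and the second depends only on $R$. Furthermore
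\begin{equation}\label{eq:split}
\ip V\ell\geq\int_{(-\infty,\rho]}\ell\,dV+\sum_{x_i>\rho}\ip{W_i}{\ell(x_i+\cdot)},\qquad\text{with equality if $\rho$ is vacant.}
\end{equation}

We shall also use \emph{time reversal}. The map $\gamma\mapsto\gamma(\zeta-\cdot)-y$ preserves Wiener measure of any given duration. It translates $\ell$ and changes $y$ into $-y$.

\subsection{Proof of Lemma \ref{l:ratio}}
Subadditivity of $\Phi$ gives $Z_{t+s}\geq Z_tZ_s$. By \eqref{eq:energy} and Jensen's inequality,
\[
e^{-\kappa-C\sqrt t}\leq Z_t\leq e^{h^2t/2}.
\]
Thus $\lambda=\sup_tt^{-1}\log Z_t$ exists, $0\leq\lambda\leq h^2/2$, and
\begin{equation}\label{eq:fekete}
e^{-o(t)}\leq\tilde Z_t\leq1 .
\end{equation}
Let $h>0$ and choose $b$ such that $D<b$ with positive probability. During the passage from $kb$ to $(k+1)b$, retain only the obstacles contained in $(kb,(k+1)b)$. The drifted particle survives these passages independently, each with the same probability $q<1$. Outside an event of exponentially small probability it makes $\lfloor ht/(2b)\rfloor$ passages by time $t$. Therefore $\lambda<h^2/2$.

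\textbf{A mixture representation.} Fix $\delta>0$ and cut the path at the successive times at which it reaches a point of $\delta\mathbb Z$ different from the previous one. Split each step at the last visit to its starting point $z$ into a \emph{loop} and a \emph{passage}. Given the visited lattice points, all these pieces are independent. Loops have mean duration $2\delta^2/3$ and passages have mean duration $\delta^2/3$, and both durations have an exponential moment.

By the last exit decomposition, the duration of a loop at $z$, weighted by its probability of surviving in $V+V_0$, has density $\delta^{-1}p_s(z,z)$. Here $p$ is the Feynman--Kac kernel in $(z-\delta,z+\delta)$ with absorbing boundary. This density is completely monotone in $s$. For bounded potentials that follows from the eigenfunction expansion. It extends to finite measures by mollification, because the local times of the Brownian bridge are continuous, and then to countable sums by monotone convergence.

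Since
\[
(e^{-\theta_1\cdot}*\dots*e^{-\theta_N\cdot})(s)=s^{N-1}\int_{w_k\geq0,\ \sum w_k=1}e^{-s\sum\theta_kw_k}\,dw_1\cdots dw_{N-1},
\]
a convolution of $N$ completely monotone functions is a mixture of the functions $s^{N-1}e^{-\theta s}$, $\theta\geq0$. Let $N_s$ be the number of steps completed by time $s$, and let $B_s$ be $s$ minus the total duration of their loops. Integrate over the environment, the lattice points, the passages, and the duration and end point of the final incomplete step. We obtain a measure $\pi$ on tuples $(\omega,y,N,B,\theta)$, \emph{not depending on $s$}, such that for all $s>0$ and $f\geq0$
\begin{equation}\label{eq:mixture}
\tilde Z_s\,\Qb_s\bigl[e^{-\ip{V_0}{L_s}}f(\omega,X_s,N_s,B_s);N_s\geq1\bigr]=\int f(\omega,y,N,B)\,\phi(s)\,d\pi ,
\end{equation}
where $\phi(s)=(s-B)^{N-1}e^{-\theta(s-B)-\lambda s}1_{\{s>B\}}$.

By Cram\'er's bound and scaling, the event $\{1\leq N_s\leq2s/\delta^2,\ B_s\leq s/2\}$ fails with $\Pb_0$-probability at most $Ce^{-cs/\delta^2}$, with absolute constants. By the Cauchy--Schwarz inequality we can fix $\delta$ so small that its failure contributes at most $Ce^{-s}$ to $Z_s$. Put $G=\{N\leq3t/\delta^2,\ B\leq0.6t\}$. Then, for large $t$,
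\begin{equation}\label{eq:TV}
\sup_{0\leq s\leq S}\|\mu_{t+s}-\mu_t\|\leq Ce^{-t}+\int_t^{t+S}\!\!\int_G|\phi'(s)|\,d\pi\,ds .
\end{equation}

\textbf{The logarithmic derivative is small.} On $G$ we have $(\log\phi)''\geq-C_1/t$ on $[0.7t,\infty)$, where $C_1=300/\delta^2$. For $0<\eta<0.3$ and $s\in[t,t+S]$, Taylor's formula yields
\[
\phi(s\pm\eta t)\geq\phi(s)\exp\bigl(\pm\eta t(\log\phi)'(s)-C_1\eta^2t\bigr).
\]
By \eqref{eq:fekete} and \eqref{eq:mixture}, the left side has $\pi$-integral at most one. Hence
\[
\int_G\phi(s)\,e^{\eta t|(\log\phi)'(s)|}\,d\pi\leq2e^{C_1\eta^2t}.
\]
The inequality $x\leq2C_1\eta+(\eta t)^{-1}e^{\eta t(x-2C_1\eta)}$ now gives
\[
\int_G|\phi'(s)|\,d\pi\leq2C_1\eta\tilde Z_s+\frac2{\eta t}\,e^{-C_1\eta^2t}.
\]
As $\eta$ is arbitrary, \eqref{eq:fekete} shows that the right side of \eqref{eq:TV} is $o(\sup_{[t,t+S]}\tilde Z)$. The case $V_0=0$ shows that this supremum is asymptotic to $\tilde Z_t$, and the lemma follows.\qed

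\subsection{Proof of Theorem \ref{t:end}}\label{ss:end}
Fix $r\geq1$ with $D\leq r$, and a parameter $\alpha\geq0$. Let $\Bb_l$ be the product of $\Pc$ and the law of a $\mathrm{BESQ}^2$ process $\ell$ started at $l$. Let $V^+$ be the potential of the obstacles with $x_i>0$. Its functional $\Phi$ is again increasing and subadditive and satisfies \eqref{eq:energy}. Put
\begin{gather*}
U_x=\exp\Bigl(-\int_{(0,x]}\ell\,dV^+-\alpha\int_0^x\ell\Bigr),\qquad
\sigma=\inf\{x\geq r:\ \ell(x)=1,\ x\text{ is vacant}\},\\
k_x(l)=\Bb_l[U_x],\qquad\bar k_x(l)=\Bb_l[U_x;\sigma>x],\qquad F(p)=\Bb_1[e^{p\sigma}U_\sigma;\sigma<\infty].
\end{gather*}

\textbf{The crossing exponent.} Additivity of squared Bessel processes gives $k_x(l)\leq k_x(0)\leq Ck_x(1)$. Define
\[
\beta=\beta(\alpha)=-\limsup_{x\to\infty}x^{-1}\log k_x(1).
\]
This is finite, since $k_x(0)\geq e^{-\nu x}/\cosh(\sqrt{2\alpha}\,x)$. Repeated regeneration at $\sigma$ gives
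\begin{equation}\label{eq:renewal}
\int_0^\infty e^{px}k_x(1)\,dx=\sum_{n\geq0}F(p)^n\int_0^\infty e^{px}\bar k_x(1)\,dx .
\end{equation}
As $k_x$ decreases in $x$, the left side is finite for $p<\beta$ and infinite for $p>\beta$.

Let $\alpha=0$. Since $\mathrm{BESQ}^2$ is recurrent on $(0,\infty)$, the event that no $x_i$ lies in $(0,\sigma]$ contributes exactly one to $F(\nu)$. The event that there is exactly one such obstacle, and that it is soft, contributes a positive amount. By monotone convergence $F(p)>1$ for some $p<\nu$. Hence $\beta(0)<\nu$.

\textbf{The mass gap.} We claim that for every $\alpha\geq0$ there are $c,C>0$ with
\begin{equation}\label{eq:gap}
\sup_l\bar k_n(l)\leq Ce^{-(\beta+c)n},\qquad n\in\mathbb N .
\end{equation}
Write $\sqrt\ell$ as the modulus of a planar Brownian motion. Call a block $[j,j+1]\subset[0,n]$ \emph{low} if $\ell(j),\ell(j+1)\leq M$, and \emph{rough} if the planar motion oscillates by more than $\sqrt M/2$ on it. On every other block $\ell\geq M/4$. If at most $2\delta n$ blocks are low or rough, then
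\[
\Pc[U_n]\leq\exp\Bigl(-\nu\bigl(1-\Es[e^{-M|W|/4}]\bigr)\bigl(n-r-2\delta n(r+1)\bigr)-\tfrac14\alpha M(1-2\delta)n\Bigr).
\]
Either $\alpha>0$ or $\beta<\nu$. So we can fix $\delta$ small and then $M$ large such that this is at most $Ce^{-(\beta+c)n}$. Roughness is independent between blocks. Enlarging $M$, we may therefore assume that more than $\delta n$ rough blocks occur with probability at most $e^{-(\beta+1)n}$.

It remains to treat the case of at least $\delta n$ low blocks. Work under the probability $U_n\Bb_l/k_n(l)$ and condition on $\ell(0),\dots,\ell(n)$. For large $n$ we can select $cn$ low blocks in $[r,n]$ at mutual distances larger than $r$. Given $\ell$ outside one of them, $\ell$ takes the value $1$ inside it with probability bounded below, by \eqref{eq:energy}. Given $\ell$, such points in different selected blocks are vacant independently, each with probability at least $e^{-\kappa}$, by thinning. Thus this case contributes at most $e^{-cn}k_n(l)\leq e^{-(\beta+c)n+o(n)}$ to $\bar k_n(l)$, which proves \eqref{eq:gap}.

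It follows that $F$ is finite and continuous near $\beta$. By \eqref{eq:renewal}, $F(\beta)=1$. Since $F(0)<1$, we have $\beta>0$.

\textbf{Renewal decomposition.} Take $h=\beta$. Then $\Cb=e^{\beta\sigma}U_\sigma1_{\{\sigma<\infty\}}\Bb_1$ is a probability law for a \emph{cycle}, which has length $\sigma$ and area $\vartheta=\int_0^\sigma\ell$. By \eqref{eq:gap}, $\sigma$ has an exponential tail. Also
\[
\Cb(\sigma\leq x,\ \vartheta>x^4)\leq e^{\beta x}\,\Bb_1\bigl(\sup\nolimits_{[0,x]}\ell>x^3\bigr)\leq Ce^{\beta x-cx^2},
\]
so $\vartheta$ has all moments. Put
\[
v=\Cb[\sigma]/\Cb[\vartheta],\qquad\varsigma^2=\Cb[(\sigma-v\vartheta)^2]/\Cb[\vartheta].
\]
The ratio $\vartheta/\sigma$ is not constant, even on cycles without obstacles, so $\varsigma>0$.

A $\mathrm{BESQ}^0$ started at $l$ stays above $l/2$ for a time $\sqrt l$, except with probability $Ce^{-c\sqrt l}$, by the exponential martingale inequality. Therefore
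\begin{equation}\label{eq:left}
\Rf\Bigl[\exp\Bigl(-\int_{(-\infty,0]}\ell\,dV\Bigr)\Bigr]\leq\int_0^\infty Ce^{-c\sqrt l}\,dl<\infty .
\end{equation}
Consider the measure $e^{\beta y-\alpha\zeta-\ip V\ell}\,\Mb\otimes\Pc$, under which $\zeta$ has density $e^{-\alpha s}Z_s$. On $\{y>0\}$, cut the field at $\sigma$ and its iterates, as long as they are smaller than $y$. By the regeneration property, the law of $(y,\zeta)$ has the form
\begin{equation}\label{eq:decomp}
\mathbf O+\sum_{n\geq0}\mathbf I*\Cb^{*n}*\mathbf T .
\end{equation}
Here $\Cb$ stands for the law of $(\sigma,\vartheta)$, the measures $\mathbf I$ and $\mathbf T$ describe the initial and the terminal piece, and $\mathbf O$ describes the uncut paths. By \eqref{eq:gap} and \eqref{eq:left}, the measures $\mathbf I$ and $\mathbf T$, and the restriction of $\mathbf O$ to $\{y>0\}$, are finite. By time reversal, the mass of $\{y<0\}$ is the integral of $e^{-2\beta y}$ over $\{y>0\}$. This is finite because $F(-\beta)<1$. So $\mathbf O$ is finite.

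Let $(\xi_n,\vartheta_n)$ be the random walk with step law $\Cb$. Let $f$ be bounded and Lipschitz, and let $\bar f$ be its $N(0,\varsigma^2)$-mean. If $w=w_t\to\infty$ and $w=o(\sqrt t)$, then
\[
\frac1w\sum_nE\Bigl[f\Bigl(\frac{\xi_n-vt}{\sqrt t}\Bigr);\ \vartheta_n\in[t,t+w]\Bigr]\longrightarrow\frac{\bar f}{\Cb[\vartheta]} .
\]
Indeed, the renewal-reward central limit theorem applies at the first $n$ with $\vartheta_n\geq t$, and the overshoot is tight. The number of renewals in the window, divided by $w$, tends to $1/\Cb[\vartheta]$ in $L^1$, and $\xi_n$ changes by $O(w)$ in probability along them. The same limit holds after a fixed shift of $(\xi_n,\vartheta_n)$, and the expression is bounded uniformly in the shift. Dominated convergence in \eqref{eq:decomp} gives
\begin{equation}\label{eq:window}
\frac1w\int_t^{t+w}e^{-\alpha s}Z_s\,\Qb_s\Bigl[f\Bigl(\frac{X_s-vt}{\sqrt t}\Bigr)\Bigr]ds\longrightarrow\frac{|\mathbf I|\,|\mathbf T|}{\Cb[\vartheta]}\,\bar f .
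\end{equation}
The case $f=1$ shows that $\lambda(\beta(\alpha))=\alpha$. If $w$ grows slowly enough, Lemma \ref{l:ratio} removes the average in \eqref{eq:window}. This proves both asymptotic statements for $h=\beta(\alpha)$.

\textbf{The threshold.} By time reversal $Z_t=\Eb_0[\cosh(hX_t)e^{-\Phi(L_t)}]$, so the convex function $\lambda$ is nondecreasing. Hence it vanishes on $[0,\beta(0)]$. The law of large numbers at the drift $\beta(0)$ gives $\lambda(h)\geq v(h-\beta(0))>0$ for $h>\beta(0)$. Thus $h_c=\beta(0)\in(0,\nu)$, and $\lambda$ is strictly increasing on $[h_c,\infty)$. Every $h\geq h_c$ therefore equals $\beta(\lambda(h))$, which completes the proof.\qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}
\subsection{Preliminaries: a random time horizon}
We again assume only \eqref{eq:kappa}. Let $h>0$ and fix $V_0$. Since $\log\tilde Z$ is locally bounded, Lemma \ref{l:ratio} gives $\tilde Z_s\leq C_\eps e^{\eps|s-t|/2}\tilde Z_t$ for all $\eps>0$ and $s,t\geq0$. By dominated convergence, for fixed $\eps$ and $t\to\infty$,
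\[
\int_0^\infty e^{-\eps|s-t|}\bigl(\|\mu_s-\mu_t\|+|\tilde Z_s-\tilde Z_t|+\tilde Z_s1_{\{s<t/2\}}\bigr)ds=o(\tilde Z_t).
\]
This remains true for $\eps=\eps_t\in(0,1]$ tending to zero slowly enough. Put
\[
\chi_t(s)=c_t\,e^{-\lambda s-\eps_t|s-t|},\qquad
\bQ_t=\chi_t(\zeta)\,e^{hy-\ip V\ell}\;\Mb\otimes\Pc ,
\]
where $c_t$ makes $\bQ_t$ a probability. Then $\bQ_t$ is a mixture of the measures $\Qb_s$, with the path stopped at $s$, and $\zeta\to\infty$ in $\bQ_t$-probability. Moreover
\begin{equation}\label{eq:unsmooth}
\|\bQ_t(\omega\in\cdot)-\Qb_t(\omega\in\cdot)\|\to0,\qquad
\bQ_t[e^{-\ip{V_0}\ell}]-\Qb_t[e^{-\ip{V_0}{L_t}}]\to0 .
\end{equation}
What we gain is the inequality
\begin{equation}\label{eq:chi}
e^{-\eps_tu}\leq\frac{e^{\lambda u}\chi_t(s+u)}{\chi_t(s)}\leq e^{\eps_tu},\qquad s,u\geq0 .
\end{equation}
The following lemma is proved in Section \ref{s:tight}. Tightness always refers to the limit $t\to\infty$.

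\begin{lemma}\label{l:tight}
Under $\bQ_t$ the following statements hold.
\begin{enumerate}
\item[(a)] $A(x)$ is tight for every $x$, and $y\to\infty$ in probability.
\item[(b)] The laws of $\ell|_{[0,\infty)}$ are tight in $C[0,\infty)$. Under every limit point, $\ell$ is almost surely unbounded.
\end{enumerate}
\end{lemma}

\subsection{Convergence of the local time field}
\begin{proposition}\label{p:field}
$\Nc_R$ is finite for large $R$, and there is a probability $\Sb$ such that, for every $x$,
\[
\lim_{t\to\infty}\|\bQ_t-\Sb\|_{\Hc_x}=\lim_{R\to\infty}\|\Sb_R-\Sb\|_{\Hc_x}=\lim_{R\to\infty}\|\Sb_R-\Sb\|_{\Hc_{\sigma_R}}=0 .
\]
\end{proposition}
\begin{proof}
Let $t\to\infty$ along a sequence for which the law of $\ell|_{[0,\infty)}$ converges weakly. Fix $\eta\in(0,1/6)$.

\textbf{Every high level is reached at a vacant point.} Choose $d,M,k$ so large that:
\begin{itemize}
\item $\nu\,\Es[D(1_{\{D>d\}}+e^{-M|W|})]\leq\eta$;
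\item among any $k$ points at mutual distances at least $d$, one is vacant with $\Pc$-probability at least $1-\eta$.
\end{itemize}
The second requirement can be met by Chebyshev's inequality. Indeed, one point is vacant with probability $e^{-\kappa}$, and two points at distance $z$ are both vacant with probability $\exp(-2\kappa+\nu\Es[(D-z)_+])$.

Call $[p,q]$ a crossing if $\ell(p)<R<\ell(q)$. Let $O_{R,n}$ be the set of $\ell\in C[0,\infty)$ which have
\begin{itemize}
\item a crossing $[p,q]$ such that $[p-d,q+d]\subset[0,n]$ and $\ell>M$ on this larger interval, or
\item $k$ crossings in $[0,n]$ at mutual distances at least $d$.
\end{itemize}
This set is open. Given the path, the environment under $\bQ_t$ is a thinning of $\Pc$. By the choice of $d,M,k$ we therefore have $\bQ_t(\sigma_R\leq n\mid\ell)\geq1-\eta$ on $O_{R,n}$.

Every unbounded continuous $\ell$ belongs to $\bigcup_nO_{R,n}$ for all large $R$. The first alternative applies if $\ell(x)\to\infty$, and the second applies if $\liminf_{x\to\infty}\ell(x)<R$. By Lemma \ref{l:tight}(b) and the portmanteau theorem, there is $R_0$ such that for every $R\geq R_0$ we can find $n$ with $\liminf_t\bQ_t(\sigma_R\leq n)\geq1-2\eta$. By Lemma \ref{l:tight} we can then find $K$ such that
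\begin{equation}\label{eq:E}
\liminf_t\bQ_t(E\cap\{\sigma_R<y\})\geq1-3\eta,\qquad E=\{\sigma_R\leq n,\ \ell(0)\leq K,\ A(\sigma_R)\leq K\}.
\end{equation}

\textbf{Regeneration.} Apply the regeneration property at $\sigma_R$ and integrate out the future. By \eqref{eq:split}, the restriction of $\bQ_t(\,\cdot\,;\sigma_R<y)$ to $\Hc_{\sigma_R}$ has the density
\[
\Lambda_R\,e^{\lambda A(\sigma_R)}\,G_{t,R}(A(\sigma_R))
\]
with respect to $\Rf$. Here $G_{t,R}(a)$ is the integral of $\chi_t(a+\cdot)$ against a measure on $[0,\infty)$ which depends only on $R$, namely the weighted law of the area of the future. By \eqref{eq:chi}, the density lies between the two quantities
\begin{equation}\label{eq:density}
G_{t,R}(0)\,\Lambda_R\,e^{\pm\eps_tA(\sigma_R)} .
\end{equation}
We have $\Rf[\Lambda_R;E]\leq Ke^{hn}$. The bound \eqref{eq:E} on the one hand, and Fatou's lemma on the other, give
\begin{equation}\label{eq:fatou}
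\liminf_tG_{t,R}(0)\,\Rf[\Lambda_R;E]\geq1-3\eta,\qquad\limsup_tG_{t,R}(0)\leq1/\Nc_R .
\end{equation}
The second inequality holds for every $R>0$ and along every sequence. Together they show that $\Nc_R<\infty$ and $\Sb_R(E)\geq1-3\eta$.

On $E$ the last factor in \eqref{eq:density} tends to one uniformly. Hence $\bQ_t(\,\cdot\mid E,\sigma_R<y)$ converges to $\Sb_R(\,\cdot\mid E)$ in total variation on $\Hc_{\sigma_R}$. Consequently, uniformly in $E'\in\Hc_{\sigma_R}$,
\begin{equation}\label{eq:close}
\bQ_t(E'\cap E)\geq\Sb_R(E')-6\eta-o(1).
\end{equation}
In particular $\limsup_t\|\bQ_t-\Sb_R\|_{\Hc_{\sigma_R}}\leq6\eta$ for all $R\geq R_0$.

\textbf{Conclusion.} For $x>0$,
\[
\|\bQ_t-\Sb_R\|_{\Hc_x}\leq\|\bQ_t-\Sb_R\|_{\Hc_{\sigma_R}}+\bQ_t\bigl(\sup\nolimits_{[0,x]}\ell\geq R\bigr).
\]
So $\lim_R\limsup_t\|\bQ_t-\Sb_R\|_{\Hc_x}=0$ along our sequence. It follows that $(\Sb_R)$ is Cauchy on each $\Hc_x$. The limits are consistent and define $\Sb$, and $\bQ_t\to\Sb$ on each $\Hc_x$ along the sequence. The measures $\Sb_R$ depend neither on the sequence nor on $\eps_t$. By Lemma \ref{l:tight}(b), the convergence therefore holds as $t\to\infty$ without restriction.

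Finally, the event $E'\cap E$ in \eqref{eq:close} belongs to $\Hc_n$. Letting $t\to\infty$ there gives $\|\Sb-\Sb_R\|_{\Hc_{\sigma_R}}\leq6\eta$ for $R\geq R_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Part (i) is contained in Proposition \ref{p:field}. Part (ii) follows from that proposition and \eqref{eq:unsmooth}. For the finite dimensional distributions take $V_0=\sum_j\theta_j\delta_{z_j}$, and for the minimum take $V_0=\infty\cdot\delta_{-a}$.

For (iii), the Markov property and the translation invariance of $\Pc$ show that the density of the law of $X$ under $\Qb_t$ with respect to $\Pb_0$, on $\Fc_u$, is
\begin{equation}\label{eq:RN}
\frac{Z_{t-u}}{Z_t}\,e^{hX_u}\int e^{-\ip V{L_u(X_u+\cdot)}}\,\Qb_{t-u}(d\omega).
\end{equation}
For a fixed path, the integrand involves only the obstacles in a left half-line. By (ii) and Lemma \ref{l:ratio}, the density converges pointwise, and it is bounded by $Ce^{hX_u}$. So it converges in $L^1$. The limits define a law $\Qb_\infty$ on $C[0,\infty)$. The mixtures $\bQ_t$ have the same limit on each $\Fc_u$.

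It remains to identify $\Qb_\infty$. Fix $x>0$. On $\{y>x\}$ we have $T_x\leq A(x)$ and, $\bQ_t$-almost surely, $e_\omega(x)>0$. By Lemma \ref{l:tight}(a), $e_\omega(x)>0$ holds $\Pc^h$-almost surely, and
\[
\lim_{K\to\infty}\liminf_{t\to\infty}\bQ_t(T_x\leq K\wedge\zeta)=1 .
\]
Condition $\bQ_t$ on $\omega$ and on $\{T_x\leq K\wedge\zeta\}$. By the strong Markov property and \eqref{eq:chi}, the law of the path up to $T_x$ then has a density between $e^{-2\eps_tK}$ and $e^{2\eps_tK}$ with respect to $\Pb^\omega(\,\cdot\mid T_x\leq K)$. The latter law is an $\Hc_x$-measurable function of $\omega$.

Let $t\to\infty$ and then $K\to\infty$. We find that $\Qb_\infty(T_x<\infty)=1$ and that $\Qb_\infty$ agrees with $\int\Pb^\omega\,\Pc^h(d\omega)$ on $\Fc_{T_x}$. Since $T_x\uparrow\infty$ under $\Qb_\infty$, the mixture does not explode and the two laws coincide.

If $h=0$, the density \eqref{eq:RN} has mean one and is at most $Z_{t-u}/Z_t$, which tends to one. Hence it converges to one in $L^1$.\qed

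\section{Proof of Lemma \ref{l:tight}}\label{s:tight}
We work with the path marginal $\chi_t(\zeta)e^{hy-\Phi(\ell)}\Mb$ of $\bQ_t$. Steps 1 to 3 use only that it has mass one, the inequality \eqref{eq:chi}, and $0\leq\lambda<h^2/2$. For the excursion theory see \cite[Chapter XII]{RY}.

\subsection*{Step 1: the local time is moderate somewhere on the left}
We show that for all $a\geq1$ and $\eta>0$ there are $b>a$ and $M$ such that
\begin{equation}\label{eq:low}
\limsup_t\bQ_t\bigl(\inf\nolimits_J\ell>M\bigr)\leq\eta,\qquad J=[-b,-a].
\end{equation}
Split a path at time $u$, shift it so that the second piece starts at zero, and reverse the first piece in time. This gives
\[
1\geq\bQ_t(\zeta>u)\geq e^{-(\lambda+\eps_t)u}\,\bQ_t\Bigl[\Eb_0\bigl[e^{-hX_u-\Phi(\ell+L_u)+\Phi(\ell)}\bigr]\Bigr].
\]
Let $\Gamma$ be the event that $X$ stays in $[-b,1]$ up to time $u$. A Brownian motion with drift $-h$ never reaches $1$ with probability $1-e^{-2h}$. So for $b=b(u)$ large,
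\[
\Eb_0[e^{-hX_u};\Gamma]\geq\tfrac12(1-e^{-2h})\,e^{h^2u/2}.
\]
An obstacle which meets $[-b,1]$ lies in $J$, or contains $-b$, or meets $[-a,1]$. On $\Gamma\cap\{\inf_J\ell>M\}$ we thus have
\[
\Phi(\ell+L_u)-\Phi(\ell)\leq\nu b\,\Es[e^{-M|W|}]+2\kappa+\nu(a+1).
\]
Choose $M=M(b)$ so that the first term is at most one. Then the left side of \eqref{eq:low} is at most $C(a)e^{(\lambda-h^2/2)u}$, which is smaller than $\eta$ for large $u$.

\subsection*{Step 2: the local time near the origin is tight}
Let $|z|\leq a-1$ and let $n_z$ be the It\^o measure of excursions from $z$. Let $\mathcal E_z$ be the set of excursions which stay in $[-b-1,z]$, have duration at most $u'$, and have local time larger than $M$ everywhere on $J$. For $u'$ large, $n_z(\mathcal E_z)\geq c>0$ uniformly in $z$. Indeed, the excursions reaching $-a$ have mass at least $1/(4a)$. After reaching $-a$ they can cross a neighbourhood of $J$ any prescribed number of times inside $(-b-1,-a+1)$, and then return to $z$.

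Write $\gamma\setminus e$ for the path $\gamma$ with a completed excursion $e$ from $z$ deleted. The compensation formula gives, for $H\geq0$,
\[
\Mb\Bigl[\sum_eH(\gamma\setminus e,e)\Bigr]=\int n_z(de)\,\Mb[\ell(z)H(\gamma,e)] .
\]
Let $H(\gamma\setminus e,e)$ be the weight $\chi_t(\zeta)e^{hy-\Phi(\ell)}$ of $\gamma$ if $e\in\mathcal E_z$ and the local time of $\gamma\setminus e$ has infimum at most $M$ on $J$. Let it be zero otherwise. At most one excursion of $\gamma$ contributes, because a second excursion in $\mathcal E_z$ would remain in $\gamma\setminus e$. So the left side is at most one. By \eqref{eq:energy} and \eqref{eq:chi}, inserting $e\in\mathcal E_z$ multiplies the weight by a factor bounded below. Therefore
\[
\bQ_t\bigl[\ell(z);\ \inf\nolimits_J\ell\leq M\bigr]\leq C\qquad\text{uniformly in $t$ and $|z|\leq a-1$.}
\]
Together with \eqref{eq:low}, this shows that $\ell(z)$ and $\int_{-x}^x\ell$ are tight for all $z$ and $x$.

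\subsection*{Step 3: the minimum is tight}
Let $a>0$. A path which reaches $-a$ and later returns to zero splits into four pieces:
\begin{itemize}
\item $\gamma_1$, up to the last zero before $T_{-a}$;
\item $\gamma_2$, from there up to $T_{-a}$;
\item $\gamma_3$, from there up to the next zero;
\item $\gamma_4$, the remainder.
\end{itemize}
Under $\Mb$ these pieces have a product law. The law of $\gamma_1$ is
\[
\frac1{2a}\int_0^\infty\Pb_0\bigl(X|_{[0,\tau^0_l]}\in\cdot\,;\ T_{-a}>\tau^0_l\bigr)\,dl .
\]
The piece $-\gamma_2$ is a three dimensional Bessel process run until it reaches $a$, so its duration $\zeta_2$ has an exponential moment. The piece $\gamma_3$ is a Brownian motion run from $-a$ to zero, and $\gamma_4$ has law $\Mb$.

It follows that the law of the concatenation $\gamma_1\gamma_4$ is at most $(2a)^{-1}\ell(0)\Mb$. So, on $\{\ell(0)\leq K\}$, the law of $\hat\gamma=a+\gamma_3\gamma_1\gamma_4$ is at most $(2a)^{-1}K\,\Mb$. The path $\hat\gamma$ ends at $y+a$ and has duration $\zeta-\zeta_2$. Up to translation, its local time is at most $\ell$. Thus the weight of $\gamma$ is at most $e^{-ha+\eps_t\zeta_2}$ times the weight of $\hat\gamma$. Integrating out $\gamma_2$, we get
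\begin{equation}\label{eq:min}
\limsup_t\bQ_t\bigl(\min\gamma\leq-a,\ y>0,\ \ell(0)\leq K\bigr)\leq\frac K{2a}\,e^{-ha}.
\end{equation}

By time reversal $\bQ_t(y<-b)\leq e^{-2hb}$ for $b>0$. To a path with $y\geq-b$ append a piece of duration one, with displacement larger than $b$, whose range and local times are bounded by $K_b$. Such pieces have positive probability if $K_b$ is large. By \eqref{eq:energy} and \eqref{eq:chi},
\[
\bQ_t\bigl(\min\gamma\leq-a,\ y\geq-b,\ \ell(0)\leq K\bigr)\leq C_b\,\bQ_t\bigl(\min\gamma\leq-a,\ y>0,\ \ell(0)\leq K+K_b\bigr).
\]
Take $b$ and $K$ large, and then let $a\to\infty$ in \eqref{eq:min}. This shows that $\min\gamma$ is tight. By Step 2, so is $A(x)$ for every $x$.

\subsection*{Step 4: the end point escapes}
The map $\gamma\mapsto y-\gamma(\zeta-\cdot)$ preserves $\Mb$, $y$ and $\zeta$, and replaces $\ell$ by $\ell(y-\cdot)$. It sends our measure to the one with the same $\chi_t$ and with reflected shapes. Steps 1 to 3 apply to the latter, so $\int_y^\infty\ell$ is tight under $\bQ_t$. On $\{y\leq x\}$ we have $\zeta\leq A(x)+\int_y^\infty\ell$. Since $\zeta\to\infty$, it follows that $\bQ_t(y\leq x)\to0$. This proves (a).

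\subsection*{Step 5: proof of (b)}
Let $0\leq p<q$, and condition on the value of $y>q$ and on $\ell$ outside $(p,q)$. By Lemma \ref{l:RK}, \eqref{eq:energy} and \eqref{eq:chi}, the law of $\ell|_{[p,q]}$ is then proportional to the law of a $\mathrm{BESQ}^2$ bridge multiplied by a weight which lies between
\[
\exp\Bigl(-\nu(q-p)-\kappa-(\lambda+1)\int_p^q\ell\Bigr)\qquad\text{and}\qquad\exp\Bigl(\int_p^q\ell\Bigr).
\]
The bridge is a mixture of squared moduli of planar Brownian bridges. Hence bridges with end values at most $K$ form a tight family, and their normalizing constants are bounded below. On $\{\ell(p),\ell(q),\int_p^q\ell\leq K\}$ the conditional density is therefore bounded uniformly in $t$. With Steps 2 and 4 this gives tightness in $C[0,q]$ for every $q$.

Now let $q=p+1$ and $\ell(p),\ell(q)\leq R$. The maximum of the bridge lies in $(R,R+1]$ with probability bounded below. On $\{\sup_{[p,q]}\ell\leq R+1\}$ the weight lies between two positive constants. So the conditional probability of $\{\sup_{[p,q]}\ell\leq R\}$ is at most $1-c_R$, with $c_R>0$. Condition on $\ell(0),\dots,\ell(n)$ and treat the unit intervals one after another. This gives
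\[
\bQ_t\bigl(\sup\nolimits_{[0,n]}\ell\leq R,\ y>n\bigr)\leq(1-c_R)^n .
\]
By Step 4, every weak limit gives probability at most $(1-c_R)^n$ to the open set $\{\sup_{[0,n]}\ell<R\}$. Letting $n\to\infty$ completes the proof.\qed

\section{The limiting environment: proof of Theorem \ref{t:wall}}\label{s:wall}
Let $D\leq r$. Under the assumptions of (i) we have $\lambda=0$ and $\theta:=\nu-h\geq0$, by Theorem \ref{t:end} and Remark \ref{r:hard}.

\subsection{There is a last obstacle}
If all obstacles are hard, then $\Sb$-almost surely none has $x_i>0$, because $\ell>0$ on $[0,\infty)$. Otherwise $h<h_c=\beta(0)$, and we use the notation of Section \ref{ss:end} with $\alpha=0$.

Let $R\geq1$. Consider the event that $\ell(0)\leq1$, $\ell(-1)=0$, $\ell(\sqrt R)>R$, and no obstacle meets $[-1,\sqrt R]$. On this event $\Lambda_R\geq1$. Estimating its $\Rf$-measure gives $\Nc_R\geq ce^{-C\sqrt R}$.

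Let $\rho$ be the first $x\geq n$ such that $\ell(x)=R$ and $\inf_{[n,x]}\ell<R$. This point need not be vacant, but by \eqref{eq:split} the upper bound in \eqref{eq:density} still holds with $\rho$ in place of $\sigma_R$. Restrict to $\{\rho\leq K,\ A(\rho)\leq K\}$, let $t\to\infty$ using the second inequality in \eqref{eq:fatou}, and then let $K\to\infty$. Since $\ell$ is unbounded under $\Sb$, we obtain with \eqref{eq:left}
\begin{align*}
\Sb\bigl(\inf\nolimits_{[n,\infty)}\ell<R\bigr)&\leq\frac1{\Nc_R}\,\Rf\Bigl[\exp\Bigl(h\rho-\int_{(-\infty,\rho]}\ell\,dV\Bigr);\ \rho<\infty\Bigr]\\
&\leq\frac C{\Nc_R}\sum_{j\geq n}e^{h(j+1)}k_j(0)\leq Ce^{C\sqrt R-cn}.
\end{align*}
With $R=\delta n^2$ and $\delta$ small, this is summable in $n$. By thinning under $\bQ_t$ and passage to the limit,
\[
\Sb\bigl(\text{some }x_i\in[n,n+1],\ \inf\nolimits_{[n,n+1+r]}\ell\geq\delta n^2\bigr)\leq\nu\,\Es[e^{-\delta n^2|W|}].
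\]
The sum of the right side over $n\geq1$ is at most $C\,\Es[|W|^{-1/2}]$. By the Borel--Cantelli lemma, there is $\Sb$-almost surely a last obstacle.

\subsection{The mixing formula}
For $x>0$ let $\Omega_x=\{x_i<x-r\text{ for all }i\}$, so that $\Sb(\Omega_x)\uparrow1$. Put
\[
g(l)=I_0(\sqrt{2\theta l})=\sum_{j\geq0}\frac{(\theta l/2)^j}{(j!)^2}.
\]
For $l<R$, the time which a $\mathrm{BESQ}^2$ needs to go from $l$ to $R$ has Laplace transform $g(l)/g(R)$ at $\theta$. Let $E\in\Hc_x$ be an event on which no $x_i$ lies in $[x-r,x]$ and $\sup_{[0,x]}\ell$ is bounded by a constant. For large $R$,
\[
\Sb_R\bigl(E,\ \text{no }x_i\in(x,\sigma_R]\bigr)=\frac1{\Nc_R\,g(R)}\,\Rf\Bigl[\exp\Bigl(hx-\int_{(-\infty,x]}\ell\,dV\Bigr)g(\ell(x));\ E\Bigr].
\]
By the last limit in Proposition \ref{p:field}, the left side tends to $\Sb(E\cap\Omega_x)$. This is positive for some $x$ and $E$. Hence $1/(\Nc_Rg(R))$ converges to a constant $c\in(0,\infty)$. In the limiting identity the bound on $\ell$ can be removed by monotone convergence.

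Now fix $\omega\in\Omega_x$ and integrate out $\ell$ by means of Lemma \ref{l:RK} with $y=x$. The particle reaches $x$ alive with probability $\psi_\omega(0)/\psi_\omega(x)$. Excursions from $x$ are killed at the rate $\psi_\omega'(x)/(2\psi_\omega(x))$ per unit of local time. Therefore
\begin{align*}
\int_0^\infty\Eb_0\bigl[e^{-\ip V{L_{\tau^x_l}}}\bigr]g(l)\,dl&=\frac{\psi_\omega(0)}{x-a_\omega}\int_0^\infty e^{-l/(2(x-a_\omega))}g(l)\,dl\\
&=2\psi_\omega(0)\,e^{\theta(x-a_\omega)} .
\end{align*}
So on $\Omega_x$ the measure $\Pc^h$ has density $2c\,\psi_\omega(0)e^{\nu x-\theta a_\omega}$ with respect to the $\Pc$-law of the obstacles with $x_i\leq x$. Decomposed according to the last point, that law is $\int_{-\infty}^x\nu e^{-\nu(x-b)}\Pc_b\,db$. The factors $e^{\pm\nu x}$ cancel, and letting $x\to\infty$ gives \eqref{eq:wall}. Beyond the obstacles, the drift of $\Pb^\omega$ at $z$ is $\psi_\omega'(z)/\psi_\omega(z)=1/(z-a_\omega)$. This proves (i).

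\subsection{Critical and supercritical drifts}
Under the assumptions of (ii), $h=\beta(\alpha)$ with $\alpha=\lambda$. Cycles have length at least one. So a bounded function of the obstacles with $x_i\leq k$ depends only on the initial piece and the first $k$ cycles. Insert such a function in the derivation of \eqref{eq:window}, with $f=1$. Treat these cycles as part of $\mathbf I$, and the paths with fewer cycles as part of $\mathbf O$.

By Theorem \ref{t:main}(ii), this identifies $\Pc^h$ as the law of the obstacles in an initial piece followed by independent cycles of law $\Cb$. A cycle has finite mean length and contains an obstacle with positive probability. The law of large numbers gives (ii).\qed

\end{document}
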